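\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\C}{\mathbb C}
\newcommand{\f}[1]{\mathfrak{#1}}
\newcommand{\g}{\f g}\newcommand{\h}{\f h}\newcommand{\kk}{\f k}
\newcommand{\s}{\f s}\newcommand{\dd}{\f d}
\newcommand{\gl}{\f{gl}}\newcommand{\fsl}{\f{sl}}
\newcommand{\osp}{\f{osp}}\newcommand{\vect}{\f{vect}}
\newcommand{\ev}{{\bar0}}\newcommand{\od}{{\bar1}}
\newcommand{\eps}{\varepsilon}\newcommand{\cL}{\mathcal L}
\DeclareMathOperator{\End}{End}\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Cl}{Cl}\DeclareMathOperator{\rk}{rk}

\swapnumbers
\newtheorem{Theorem}[subsection]{Theorem}
\newtheorem{Lemma}[subsection]{Lemma}
\newtheorem{Corollary}[subsection]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Maximal subalgebras of linear Lie superalgebras]
{Maximal subalgebras of linear Lie superalgebras:\\
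the Dirac series and the simple case}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{17B20, 17B10, 17A70}
\keywords{Maximal subalgebra, Lie superalgebra, cubic Dirac operator}

\begin{abstract}
The known classification of irreducible non-simple maximal subalgebras of the
classical linear Lie superalgebras misses an infinite series, built from the
cubic Dirac operator. We prove the corrected structure theorem and determine
which members of the series are maximal. We then extend Dynkin's theorem on
\emph{simple} irreducible subalgebras to all atypical modules of $\fsl(m|n)$,
$m>n\ge3$, and to all irreducible modules of $G(3)$, $F(4)$ and $\osp(m|2n)$,
where $m\ne2$ and either $m\ge5$ or $n\ge2$.
\end{abstract}

\maketitle

\section*{Introduction}

\subsection{Dynkin's result and its superization}
Dynkin \cite{D} divided the maximal subalgebras of $\fsl(V)$, $\f o(V)$ and
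$\f{sp}(V)$ into three kinds: irreducible non-simple, irreducible simple, and
reducible. Those of the first kind come from tensor decompositions of $V$. For
the second kind he proved that, apart from an explicit list, a simple
irreducible algebra is maximal in the appropriate classical one.

Shchepochkina \cite{Sh1,Sh2} studied the first kind for Lie superalgebras. Her
Main Theorem says that an irreducible linear Lie superalgebra lies in an algebra
of one of four types, unless it is almost simple or a central extension of an
almost simple one. The recent papers \cite{LSh,LL} take this as the solution of
the matrix case. For the second kind she observed that induced modules usually
give non-maximal images, and posed the remaining algebras and the atypical
modules as an open problem.

\subsection{Our results}
The list of four types is incomplete. To a simple Lie algebra $\s$ and a
dominant weight $\lambda$ we attach an irreducible linear Lie superalgebra
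$\dd(\s,\lambda)$. With four exceptions, it is a maximal subalgebra of $\fsl$,
$\f{sq}$ or $\f q$, and lies in none of the four types (Theorem~\ref{Dirac} and
Corollary~\ref{counter}). For instance, $\fsl(8|8)$ has a maximal subalgebra of
dimension $9|9$. The gap in \cite[\S4]{Sh2} is the use of the equality
$[\s_\od,\s_\od]=\s_\ev$ for the simple factor of an ideal $\s\otimes\Lambda(n)$.
It fails when $\s$ is a Lie algebra. Main Theorem~\ref{main} shows that nothing
else is missing.

Theorem~\ref{simple} concerns the case excluded in \cite{Sh2}. It solves the open
problem for the algebras named in the abstract. Apart from the typical modules
of $\fsl(m|n)$, there are only two families of exceptions to maximality, both
with counterparts in Dynkin's list.

This is still short of a full analog of Dynkin's theorem. We do not decide the
maximality of the images of $\f{psl}(n|n)$, $\fsl(m|1)$, $\fsl(m|2)$,
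$\osp(2|2n)$, $\osp(1|2)$, $\osp(3|2)$, $D(2,1;\alpha)$, or of the queer,
periplectic and vectorial algebras and their relatives. We neither use nor
re-examine the maximality tables of \cite{Sh2}.

The statements are in \S1. Theorems~\ref{Dirac} and~\ref{simple} are proved in
\S2 and \S3. Main Theorem is proved in \S4, independently of \S\S2--3.

\subsection{Related results}
The algebras $\dd(\s,\lambda)$ are familiar in other roles. Their relations
occur in the work of Kac and Todorov \cite{KT}, Kostant \cite{Ko2}, and Alekseev
and Meinrenken \cite{AM}. Representations of the central extension of
$\s\otimes\Lambda(1)$ are studied in \cite{C1,CCS}. Our contribution is their
maximality and their place in the classification.

The filtration in \S2 extends the one in \cite[\S3]{Sh2}, and Lemma~\ref{prol}
is an easy case of known results on skew-torsion holonomy, cf.\ \cite{OR}. The
action of a Casimir element on the square of a module, which drives \S3, is a
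classical tool in the theory of symmetric spaces, cf.\ \cite{Ko2,WZ}. In \S4 we
follow the plan of \cite{Sh2}, restricting the representation to ideals, but
work with associative envelopes.

\section{Notation, constructions and main statements}

\subsection{Basics}\label{basics}
Everything is finite dimensional over $\C$. Subspaces of superspaces are graded.
We also write $\C$ for the scalar operators. The symbol $\tr$ means the
\emph{ordinary} trace, $\Pi$ is the change of parity, and $\simeq$ is isomorphism
up to $\Pi$. Symmetric and exterior powers of modules obey the Sign Rule.

We use the following standard facts, see \cite{W}. A simple associative
superalgebra is either $\End(V)$ or the supercentralizer $Q(V)$ of an odd
operator $J$ with $J^2=-1$. The corresponding Lie superalgebras are $\gl(V)$ and
$\f q(V)$. The supercenter of such an algebra is $\C$, and its derivations are
inner. An irreducible $\g\subset\gl(V)$ generates, together with $1$, either
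$\End(V)$ or $Q(V)$; we call this algebra the \emph{envelope} of $\g$. If
$A\subset R$ are simple and have the same unit, then $R=A\otimes A'$, where the
supercentralizer $A'$ is simple. The Lie superalgebra $A+A'$ is denoted by
$\gl(V_1)\odot\gl(V_2)$, $\f q(V_1)\odot\f q(V_2)$ or $\f q(V_1)\odot\gl(V_2)$,
according to the factors. In this notation we always assume $A,A'\ne\C$.

Let $\Lambda(n)$ be the Grassmann algebra on $\xi_1,\dots,\xi_n$, and let
$\vect(0|n)$ be the Lie superalgebra of its derivations. Its action on
half-densities is denoted by $T^{1/2}$; it preserves the form
$\omega_{1/2}(f,g)=\int fg$. The algebra preserving a form $\omega$ is
$\f{aut}(\omega)$, and $\f{saut}(\omega)=\f{aut}(\omega)\cap\fsl(V)$. An algebra is
\emph{almost simple} if it lies between a simple Lie superalgebra and the algebra
of its derivations.

\subsection{Clifford and Heisenberg superalgebras}\label{cliff}
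Let $\Cl(N)$ be generated by odd elements $\gamma(x)$, $x\in\C^N$, with
$[\gamma(x),\gamma(y)]=(x,y)$. Put $\gamma_a=\gamma(e_a)$ for an orthonormal basis
$e_a$, and let $\gamma_I$ be the ordered product over a set $I$ of indices. Let
$\Lambda^k$ be the span of the $\gamma_I$ with $|I|=k$. This identifies $\Cl(N)$
with the exterior algebra as a space, and $\ad\gamma(x)$ with the contraction
$\iota_x$. We identify $\Lambda^2$ with $\f o(N)$ through its action on
$\Lambda^1$. The normalizer of $\f{hei}(0|N)=\Lambda^0\oplus\Lambda^1$ in $\Cl(N)$
is $\Lambda^{\le2}=\f{hei}(0|N)\rtimes\f o(N)$.

\subsection{The Dirac series}\label{def}
Let $\s$ be a simple Lie algebra of dimension $N$, identified with $\C^N$ by
means of an invariant form. Let $\pi$ be its irreducible representation in an
even space $L$ with highest weight $\lambda$, possibly $0$. Let $S$ be an
irreducible $\Cl(N)$-module. Set
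\[
V=L\otimes S,\qquad R=\End(L)\otimes\Cl(N).
\]
Thus $R=\End(V)$ for even $N$ and $R=Q(V)$ for odd $N$. Accordingly
\[
[R,R]=\fsl(L)\otimes\Cl(N)\oplus\Lambda^{<N}
\]
is $\fsl(V)$ or $\f{sq}(V)$. Since $([x,y],z)$ is alternating, there is a
$\phi\in\Lambda^3$ with $\iota_x\phi=\ad x\in\Lambda^2$ for all $x\in\s$. Put
\[
\cL(x)=\pi(x)+\iota_x\phi,\qquad D=\sum_a\pi(e_a)\gamma_a+\phi .
\]
The operator $D$ is the cubic Dirac operator. The map $\cL$ is a representation
of $\s$, and
\[
[\cL(x),\gamma(y)]=\gamma([x,y]),\qquad[\gamma(x),D]=\cL(x),\qquad[\cL(x),D]=0 .
\]
The operators $\gamma(x)$ and $\cL(x)$ generate $R$ and commute with $D^2$, so
$D^2$ is a scalar. Hence
\[
\dd(\s,\lambda)=\C\oplus\gamma(\s)\oplus\cL(\s)\oplus\C D
\]
is an irreducible linear Lie superalgebra with envelope $R$. Its quotient by $\C$
is $\s\otimes\Lambda(1)\rtimes\C\partial_\xi$.

\begin{Theorem}[Main Theorem]\label{main}
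Let $\g\subset\gl(V)$ be irreducible with envelope $R\ne\C$. Then either
$\g/(\g\cap\C)$ is almost simple and the preimage of its simple ideal has
envelope $R$, or the following statements hold, with $n\ge1$.

$1^\circ$ If $R=\End(V)$, then $\g$ lies in one of the algebras

{\rm1)} $\gl(V_1)\odot\gl(V_2)$;

{\rm2)} $\f q(V_1)\odot\f q(V_2)$;

{\rm3)} $\gl(V_1)\otimes\Lambda(n)\rtimes\vect(0|n)$;

{\rm4)} $\f{hei}(0|2n)\rtimes\f o(2n)$;

\noindent or is equal to

{\rm5)} $\dd(\s,\lambda)$ with $\dim\s$ even.

$2^\circ$ If $R=Q(V)$, then $\g$ lies in one of the following subalgebras of
$\f q(V)$:

{\rm1q)} $\f q(V_1)\odot\gl(V_2)$;

{\rm3q)} $\f q(V_1)\otimes\Lambda(n)\rtimes\vect(0|n)$;

{\rm4q)} $\f{hei}(0|2n-1)\rtimes\f o(2n-1)$;

\noindent or is equal to

{\rm5q)} $\dd(\s,\lambda)$ with $\dim\s$ odd.

$3^\circ$ If $\g$ preserves a non-degenerate homogeneous form $\omega$, symmetric
or skew, then $\g$ lies in one of the algebras

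$1\omega)$ $\f{aut}(\omega_1)\otimes1+1\otimes\f{aut}(\omega_2)$, where
$\omega=\omega_1\otimes\omega_2$;

$3\omega)$ $\f{aut}(\omega_1)\otimes\Lambda(n)\rtimes T^{1/2}(\vect(0|n))$, where
$\omega=\omega_1\otimes\omega_{1/2}$.
\end{Theorem}

Let $\rho$ be the half-sum of the positive roots of $\s$.

\begin{Theorem}\label{Dirac}
Unless $\rk\s=2$ and $\lambda=\rho$, every Lie subsuperalgebra of $R$ that
strictly contains $\dd(\s,\lambda)$ contains $[R,R]$. The position of
$\dd(\s,\lambda)$ is given by the following table.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{|c|c|c|}\hline
\s&\lambda&\dd(\s,\lambda)\text{ is}\\\hline
\rk\s\ge4\text{ even}&\text{any}&\text{maximal in }\fsl(V)\\\hline
\rk\s\ge3\text{ odd}&\text{any}&\text{maximal in }\f{sq}(V)\\\hline
\rk\s=2&\lambda\ne\rho&\text{maximal in }\fsl(V)\\\hline
\rk\s=2&\rho&\text{contained in $\fsl(S)$ acting on }S^2(S)\simeq V\\\hline
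\fsl(2)&\lambda\ne0&\text{maximal in }\f q(V)\\\hline
\fsl(2)&0&\text{equal to }\f q(2)\\\hline
\end{array}
\]
\end{Theorem}

\begin{Corollary}\label{counter}
The maximal subalgebras in this table satisfy the hypothesis of the Main Theorem
of \cite{Sh2}, but lie in no subalgebra of $R$ of types {\rm1)--4)},
{\rm1q)}, {\rm3q)}, {\rm4q)}.
\end{Corollary}

In the next theorem $E$ is the identity module of $\fsl(m|n)$ or $\osp(m|2n)$.
Highest weights of $\osp(m|2n)$ refer to the order
$\delta_1,\dots,\delta_n,\eps_1,\eps_2,\dots$, where $\pm\delta_i$ are the weights
of $E_\od$.

\begin{Theorem}\label{simple}
Let $\h$ be one of the following Lie superalgebras:

{\rm I)} $\fsl(m|n)$ with $m>n\ge3$;

{\rm II)} $G(3)$, $F(4)$, or $\osp(m|2n)$ with $m,n\ge1$, $m\ne2$, and either
$m\ge5$ or $n\ge2$.

\noindent Let $V$ be a nontrivial irreducible $\h$-module, atypical in case
{\rm I}. Put $\g=\f{saut}(\omega)$ if $V$ has an invariant bilinear form
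$\omega\ne0$, and $\g=\fsl(V)$ otherwise. Then $\h+(\g\cap\C)$ is equal to $\g$ or
is maximal in $\g$, with exactly the following exceptions.

{\rm a)} $\h=\fsl(m|n)$, and $V$ or $V^*$ is $\simeq\Lambda^2W$, where $W=S^2E$ or
$W=\Lambda^2E$. An intermediate algebra is given by $\fsl(W)$.

{\rm b)} $\h=\osp(2r-1|2n)$ with $r$ even, and $V$ has highest weight
\[
(k+r-1)(\delta_1+\dots+\delta_n)+k(\eps_1+\dots+\eps_{r-1}),\qquad k=1,2,\dots
\]
An intermediate algebra is $\osp(2r|2n)$.
\end{Theorem}

The typical modules of $\fsl(m|n)$ are induced, so their images lie in algebras
of type 3), as noted in \cite{Sh2}.

\section{Irreducible maximal subalgebras of Dirac type}

We keep the notation of sec.~\ref{def} and write $\dd=\dd(\s,\lambda)$.

\begin{Lemma}\label{prol}
Suppose that all $j$-fold contractions of $\psi\in\Lambda^{j+2}$ lie in $\ad\s$.
Then $\psi\in\C\phi$ if $j=1$, and $\psi=0$ if $j\ge2$.
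\end{Lemma}

\begin{proof}
For $j=1$ write $\iota_x\psi=\ad Tx$. From $\iota_x^2=0$ we get $[Tx,x]=0$, and so
$[Tx,y]=[x,Ty]$. In particular, $T$ preserves each Cartan subalgebra $\f t$. Take
$x\in\f t$ and a root vector $y$, and compare the coefficients of $y$. We see that
every root is an eigenvector of $(T|_{\f t})^*$. The root system is irreducible,
so $T|_{\f t}$ is a scalar. Thus the eigenvectors of $T$ are dense, and $T$ is a
scalar.

For $j=2$ we get $\iota_x\psi=c(x)\phi$, and $\iota_x^2=0$ gives $c=0$. The case
$j>2$ follows by contraction.
\end{proof}

Let $\dd\subset\kk\subset R$ be a Lie subsuperalgebra. Put
$\f a=\kk\cap(\fsl(L)\otimes1)$.

\begin{Lemma}\label{anonzero}
If $\f a\ne0$, then $\kk\supset[R,R]$.
\end{Lemma}

\begin{proof}
The algebra $\f a$ is normalized by $\pi(\s)$. The Lie algebra $\f a+\pi(\s)$ is
irreducible and traceless, hence semisimple. It is simple, because a tensor
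product of two $\s$-modules of dimension $>1$ is reducible. Therefore $\f a$ is
simple and irreducible.

The $\f a$-module $\kk\cap(\f a\otimes\Lambda^1)$ has the form $\f a\otimes P$,
where $P\subset\Lambda^1$ is $\s$-stable. It contains
$[D,A]=\sum[\pi(e_a),A]\gamma_a$, which is nonzero for $0\ne A\in\f a$. So
$P=\Lambda^1$. Since $2[A\gamma_1,B\gamma_1]=AB+BA$, the space $\f a+\C$ is an
associative algebra. By Burnside's theorem, $\f a=\fsl(L)$.

For $j\notin I$ we have
\[
[A\gamma_I,B\gamma_j]=[A,B]\gamma_I\gamma_j,\qquad
[A\gamma_I\gamma_j,A\gamma_j]=A^2\gamma_I .
\]
The first formula gives $\fsl(L)\otimes\Cl(N)\subset\kk$. The second, with
$\tr A^2\ne0$, gives $\Lambda^{<N}\subset\kk$.
\end{proof}

\begin{Lemma}\label{azero}
Let $\f a=0$ and $\kk\ne\dd$. Then either $\kk\supset[R,R]$, or $\rk\s=2$ and
$\lambda=\rho$.
\end{Lemma}

\begin{proof}
The Lie algebra $\f l=\kk\cap(\fsl(L)\oplus\Lambda^2)$ projects injectively to
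$\Lambda^2=\f o(N)$. Its image contains $\ad\s$. By \cite{D}, there is no
subalgebra strictly between $\ad\s$ and $\f o(N)$.

Suppose that the image is $\ad\s$. Give $\fsl(L)\otimes\Lambda^j\oplus\Lambda^{j+2}$
the degree $j$. The elements of $\kk$ of degree $\le0$ lie in $\dd$. Let $Y'+Y''$,
with $Y''\in\Lambda^{j+2}$, be the leading term of an element of $\kk$ of degree
$j\ge1$. Its $j$-fold contractions lie in $\f l$. Hence $Y''$ determines $Y'$, and
Lemma~\ref{prol} applies to $Y''$. So $j=1$ and the leading term is a multiple of
$D$. This gives $\kk=\dd$, a contradiction.

Thus the image is $\f o(N)\ne\ad\s$, and $N\ge8$. Now
$\f l=\{\tau(T)+T\mid T\in\f o(N)\}$, where $\tau$ is a representation of $\f o(N)$
extending $\pi$. The map
\[
\psi\mapsto\tilde\psi=\psi+\sum_a\tau(\iota_{e_a}\psi)\gamma_a\qquad(\psi\in\Lambda^3)
\]
is $\f l$-equivariant, and $\tilde\phi=D$. Since $\Lambda^3$ is irreducible, all
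$\tilde\psi$ lie in $\kk$.

If $\tau=0$, then $L=\C$ and $\kk\supset\Lambda^{\le3}$. For distinct
$j,k,l\notin I$ we have
$[\gamma_I\gamma_j,\gamma_j\gamma_k\gamma_l]=\gamma_I\gamma_k\gamma_l$. So
$\kk\supset\Lambda^{<N}=[R,R]$.

Let $\tau\ne0$ and $\psi=\gamma_1\gamma_2\gamma_3$. The contractions of $\psi$ span
$\f o(3)$, which fixes $\psi$. Therefore $\tilde\psi^2$ commutes with all
$\gamma_a$ and equals its component in $\End(L)\otimes\Lambda^0$:
\[
\tilde\psi^2=\tfrac12\sum_{a\le3}\tau(\iota_{e_a}\psi)^2+\text{const}.
\]
This element of $\kk$ is a scalar because $\f a=0$. So the Casimir element of
$\f o(3)$ is a scalar on $L$. Let $\mu_1\ge\mu_2\ge\cdots$ be the highest weight of
$\tau$. By the branching rule for orthogonal algebras, $L$ contains
$\f o(3)$-modules of all spins $\mu_1,\mu_1-1,\dots\ge0$. Hence $\mu_1=\frac12$,
that is, $L$ is a spin or half-spin module. By Kostant \cite{Ko1}, its restriction
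to $\s$ is the sum of $2^{\lfloor(\rk\s-1)/2\rfloor}$ copies of the irreducible
module $L(\rho)$. As $\pi$ is irreducible and $N\ge8$, we get $\rk\s=2$ and
$\lambda=\rho$.
\end{proof}

\subsection{Proof of Theorem \ref{Dirac} and Corollary \ref{counter}}
Lemmas~\ref{anonzero} and~\ref{azero} prove the first claim. We have
$N\equiv\rk\s\pmod2$. Moreover, $\dd\subset[R,R]$ if $N>3$, whereas
$\dd+[R,R]=R$ if $N=3$. This gives all lines of the table but the fourth.

Let $\rk\s=2$ and $d=\dim L(\rho)$. Then $S_\ev\cong S_\od\cong L(\rho)$. Let
$\dd(\s,0)\subset\fsl(S)$ act on $S^2(S)$, a space of total dimension $2d^2$. The
operators $\gamma(x)/\sqrt2$ satisfy the Clifford relations there. So
$S^2(S)=L'\otimes S$ for an $\s$-module $L'$ of dimension $d$. The top weight of
$S^2(S)$ is $2\rho$, whence $L'\simeq L(\rho)$. The image of $\sqrt2D$ differs from
the Dirac operator of $L'\otimes S$ by an odd element of $\End(L')$, which must be
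zero. Thus the image of $\dd(\s,0)$ is $\dd(\s,\rho)$. This proves the fourth line.

Now let $\dd$ be one of the maximal subalgebras. Its ideals are $0$, $\C$, $\dd$
and $\C\oplus\gamma(\s)\oplus\cL(\s)$. So neither $\dd$ nor $\dd/\C$ is almost simple.
Each algebra of the types listed in Corollary~\ref{counter} has a non-scalar
ideal that is solvable or does not generate $R$. Neither $\dd$ nor an algebra
containing $[R,R]$ has such an ideal. \qed

\section{Irreducible simple maximal subalgebras}

\subsection{Notation}\label{not}
Let $\h$ be as in Theorem~\ref{simple}. Let $\Omega\in\h\otimes\h$ be the tensor
inverse to the invariant form, and let $C\in U(\h)$ be the corresponding Casimir
element. In an irreducible module $W$ the highest weight has multiplicity one.
So the envelope of $\h$ is $\End(W)$, and $C$ is a scalar. In this section $\f a$
denotes the sum of the simple ideals of $\h_\ev$ of rank $\ge2$; it is nonzero.

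We use two elementary facts. The first concerns root vectors $e_{\pm\beta}$ and a
vector $w\ne0$ of weight $\mu$:
\begin{equation}\label{P}
e_\beta w=0\text{ and }(\mu,\beta)\ne0\quad\Longrightarrow\quad e_{-\beta}w\ne0 .
\end{equation}
The second concerns an irreducible $\fsl(N)$-module $U$, $N\ge4$:
\begin{equation}\label{HH}
(E_{11}-E_{22})(E_{33}-E_{44})U=0\quad\Longrightarrow\quad
U\cong\C,\ \C^N\text{ or }(\C^N)^* .
\end{equation}
Indeed, each weight of such a module has $N-1$ equal coordinates.

We normalize $(\eps_i,\eps_i)=1=-(\delta_j,\delta_j)$. The \emph{coordinates} of a
weight $\mu$ of $\fsl(p|q)$ are $x_i=(\mu,\eps_i)$ and $y_j=(\mu,\delta_j)$. They
are defined up to a common shift.

In case I we have $\h=\h_{-1}\oplus\h_0\oplus\h_1$, the grading being given by an
element $z\in\h_0$. An irreducible module decomposes as
$W=W^0\oplus\dots\oplus W^d$, where $W^0$ is the space of $\h_1$-invariants and
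$W^{j+1}=\h_{-1}W^j$. The $\f a$-modules $W^0$ and $W^d\ne0$ are irreducible. We
call $d$ the \emph{depth}. The module is atypical exactly when $d<mn$, see
\cite{K2}.

In case II we have $\h_\ev=\f{sp}(2n)\oplus\f c$ and $\h_\od=\C^{2n}\otimes M$. Here
$(\f c,M)$ is $(\f o(m),\C^m)$, $(G_2,\C^7)$ or $(\f o(7),\C^8)$, with $n=1$ in the
last two cases. The positive odd roots are the sums of a $\delta_i$ and a weight
of $M$. Let $\kappa$ be the highest weight of $M$. The form is positive on the
weights of $\f c$, and $(\kappa,\kappa)=1$, except that $\kappa=0$ for $m=1$. Let
$z$ be the element of the Cartan subalgebra of $\f{sp}(2n)$ with all
$\delta_i(z)=1$.

Call an irreducible $\h$-module $W$ \emph{thin} if $\f a$ acts trivially on $W_\ev$
or on $W_\od$. Call it \emph{quadratic} if, for some $s\in\C$, either
$(\Omega-s)S^2W=0$, or $W$ has an invariant non-degenerate even symmetric form
$\omega$ and $(\Omega-s)S^2W\subset\C\omega^{-1}$. Looking at the component in
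$W_\mu\otimes W_{\mu'}$, we see that the weights of a quadratic module satisfy
\begin{align}
(\mu,\mu)&=s&&\text{if $\mu\ne0$ is a weight of $W_\ev$},\label{q1}\\
(\mu,\mu')&=s&&\text{if $\mu\pm\mu'\ne0$ and $\mu-\mu'$ is not a root}.\label{q2}
\end{align}
If $(\Omega-s)S^2W=0$, the condition $\mu+\mu'\ne0$ can be dropped.

\begin{Lemma}\label{small}
Let $W$ be a nontrivial irreducible $\h$-module that is thin or quadratic.

In case {\rm I}, $W$ or $W^*$ is $\simeq E$, $S^2E$ or $\Lambda^2E$. In particular,
$W$ is neither thin nor self-dual.

In case {\rm II}, $\h=\osp(m|2n)$ and $W\simeq E$.
\end{Lemma}

\begin{proof}
Let $\lambda$ be the highest weight of $W$.

\emph{Case I.} We first show that $d\le2$. If $W$ is thin and $d\ge3$, then $\f a$
acts trivially on two nonzero spaces $W^j$ and $W^{j+2}$. This is impossible,
because $\h_{-1}\otimes\h_{-1}$ has no $\f a$-invariants.

Let $W$ be quadratic. The weights of $W^j$ have a common projection $c_j\in\C$ to
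the center of $\h_0$, and the $c_j$ form a non-constant arithmetic progression.
Averaging \eqref{q2} over the Weyl group gives $c_ic_j=s$ for $|i-j|\ge2$. In the
case with a form we must also require $c_i+c_j\ne0$. In the case without a form,
$d\ge3$ would give $c_0c_2=c_0c_3=c_1c_3$, so $c_0=c_3=0$, which is false. In the
case with a form, $d$ is even and $c_j=-c_{d-j}$. Then $d\ge4$ would give
$c_0c_2=c_0c_3$ with $c_0\ne0$, which is also false.

So the product of the root vectors of $\delta_1-\eps_1$, $\delta_2-\eps_2$,
$\delta_3-\eps_3$ kills $W$. Commute it with the three opposite root vectors and
use the Weyl group. We find that no weight has three disjoint pairs $(i,j)$ with
$x_i\ne y_j$. By K\"onig's theorem on bipartite graphs, two indices meet all such
pairs. Hence, after a shift, $\lambda$ has at most two nonzero coordinates, and
they are integers.

Suppose that a weight has integer coordinates, at most three of them nonzero.
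We claim that $\sum|x_i|+\sum|y_j|\le2$. Exactly three nonzero coordinates could
be matched with three zero coordinates of the opposite kinds, which is excluded.
If there are fewer and the sum is $\ge3$, then some coordinate has absolute value
$\ge2$. A step along a root string of $\f a$ moves a unit from it to a zero
coordinate. This keeps the sum and adds a nonzero coordinate, so the claim
follows.

If $\lambda$ had a positive coefficient at a $\delta_j$, or a negative one at an
$\eps_i$, then \eqref{P} would give a weight $\lambda-\eps_i+\delta_j$ violating the
claim; here the other index is chosen with zero coefficient. So $\lambda$ is one of
\[
\eps_1,\quad2\eps_1,\quad\eps_1+\eps_2,\quad-\delta_n,\quad-2\delta_n,\quad
-\delta_{n-1}-\delta_n,\quad\eps_1-\delta_n .
\]
These belong to the six modules in the statement and to the adjoint module. None
is thin. The first six are not self-dual, since $\fsl(n)$ acts trivially on
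exactly one of $W^0$, $W^d$. The adjoint module violates \eqref{q1}, since even
roots have squares $2$ and $-2$. For its parity shift, \eqref{q1} gives $s=0$,
whereas \eqref{q2} gives $s=(\eps_1-\eps_2,\eps_2-\eps_3)=-1$.

\emph{Case II.} Write $\lambda=\alpha+\nu$, where $\alpha=\sum a_i\delta_i$ and $\nu$
is a dominant weight of $\f c$. If $\nu\ne0$, then $\lambda-\delta_n+\kappa$ is a
weight by \eqref{P}. Its reflection in $\delta_n$ cannot exceed $\lambda$, so
\begin{equation}\label{an}
\nu\ne0\quad\Longrightarrow\quad a_n\ge1 .
\end{equation}
Thus $a_1\ge1$ in all cases. By \eqref{P}, $\lambda'=\lambda-\delta_1+\kappa$ is a
weight, of the parity opposite to that of $\lambda$.

Suppose that $n=1$ and $\nu=0$. Let $\kappa'$ be the second highest weight of $M$.
Then $(\kappa,\kappa')=0$ for $\osp$, and $(\kappa,\kappa')>0$ for $G(3)$ and
$F(4)$. We have $(\lambda',\delta_1-\kappa')=1-a_1-(\kappa,\kappa')$. So, unless
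$\h=\osp(m|2)$ and $a_1=1$, a second use of \eqref{P} gives the weight
\[
\lambda''=(a_1-2)\delta_1+\kappa+\kappa'
\]
of the same parity as $\lambda$. For $a_1=1$ its reflection in $\delta_1$ would
exceed $\lambda$. Hence $\lambda=\delta_1$ occurs only for $\osp$, and it suffices to
prove that $\lambda=\delta_1$.

Let $W$ be thin. If $n\ge2$, then $\alpha-\delta_1=0$, and $\nu=0$ by \eqref{an}. If
$n=1$, then $\f a=\f c$ and $\nu+\kappa\ne0$. So $\f a$ is trivial on the homogeneous
component that contains the highest vector. Then $\nu=0$ and $\lambda''$ cannot
occur, so $a_1=1$.

Let $W$ be quadratic and $\lambda\ne\delta_1$. Let $w_0$ be the longest element of
the Weyl group, and $\nu^*=-w_0\nu$. Then
$\lambda-w_0\lambda'=2\alpha-\delta_1+\nu+\nu^*+\kappa$ is not a root, and
$\lambda\pm w_0\lambda'\ne0$. By \eqref{q2},
\begin{equation}\label{s}
s=\sum a_i^2-a_1-(\nu,\nu^*+\kappa).
\end{equation}
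If $\nu=0$, then $s>0$, whereas $\lambda$ and $\lambda'$ are nonzero and have
squares $\le0$. This contradicts \eqref{q1}.

Let $\nu\ne0$. Suppose that $\langle\mu,\beta^\vee\rangle\ge2$ for a weight $\mu$ of
$W_\ev$ and an even root $\beta$. Applying \eqref{q1} to the weights $\mu$,
$\mu-\beta$, $\mu-2\beta$, we get $\mu=\beta$. So each nonzero weight of $W_\ev$ is
minuscule or is an even root. The weight $\nu+\kappa$ of $\f c$ is neither minuscule
nor a root. Hence $\lambda'$ belongs to $W_\od$, and $\lambda$ belongs to $W_\ev$ and
is minuscule. So $\alpha=\delta_1$, and $n=1$ by \eqref{an}. Now \eqref{q1} and
\eqref{s} give
\[
(\nu,\nu)+(\nu,\kappa)+(\nu,\nu^*)=1 .
\]
All three terms are positive. For $\f o(m)$, $m\ge5$, the first two are
$\ge\frac12$. In the exceptional cases $(\nu,\nu)\ge(\kappa,\kappa)=1$. This is a
contradiction.
\end{proof}

In the next two lemmas $\dim W=p|q$, and $\kk$ is $\fsl(W)$ or $\osp(W)$. We write
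$X$ and $Y$ for its root vectors of weights $\eps_1-\eps_2$ and
$\delta_1-\delta_2$.

\begin{Lemma}\label{square}
Let $V$ be a nontrivial irreducible $\kk$-module.

{\rm1)} If $\kk=\osp(W)$, $p\ge5$, $q>0$ and $X^2V=0$, then $V\simeq W$.

{\rm2)} If $\kk=\fsl(W)$, $p,q\ge2$ and $Y^2V=0$, then $V\simeq S^kW$ or
$V\simeq S^kW^*$. If also $X^2V=0$, then $k=1$.
\end{Lemma}

\begin{proof}
1) Every weight has scalar product $\le1$ with $\eps_1+\eps_2$. Let
$\sum a_i\delta_i+\sum b_j\eps_j$ be the highest weight. By \eqref{P} we can
subtract $\delta_1-\eps_1$ from it, so all $b_j$ vanish. If $a_1\ge2$, we can
subtract $\delta_1-\eps_1$ and then $\delta_1-\eps_2$. If $a_2\ge1$, we can subtract
$\delta_2-\eps_1$ and then $\delta_1-\eps_1$. Both results are forbidden, so the
highest weight is $\delta_1$.

2) Every weight has $|y_i-y_j|\le1$. The highest weight has $x_1\ge\dots\ge x_p$
and $y_1\le\dots\le y_q$; shift it so that $y_1=0$. Perform the odd reflections in
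$\eps_p-\delta_1,\dots,\eps_1-\delta_1$. The reflection in $\eps_i-\delta_1$ keeps
the current weight if $x_i=y_1$. Otherwise it lowers $x_i$ and $y_1$ by $1$.

If $y_q=1$, no step can change the weight. So $x=0$, and we have the highest
weight of $S^kW^*$ with $k<q$. If $y_q=0$, at most one step changes it. So
$x=(-1,\dots,-1,t,0,\dots,0)$. Dominance leaves $(t,0,\dots,0)$ with $t\ge0$, and
$(-1,\dots,-1,t)$ with $t\le-1$. These belong to $S^tW$ and $S^{q-t-1}W^*$. The last
claim is clear.
\end{proof}

\begin{Lemma}\label{key}
Let $\h\subset\kk$. Let $V$ be a $\kk$-module on which the Casimir element $C$ of
$\h$ is a scalar and $X^2\ne0$.

{\rm1)} If $\kk=\fsl(W)$, $p\ge2$ and $W$ is irreducible over $\h$, then $W$ is
quadratic.

{\rm2)} If $\kk=\osp(W)$ and $p\ge5$, then each non-degenerate irreducible
$\h$-submodule of $W$ is quadratic.
\end{Lemma}

\begin{proof}
By a point of $W$ we mean an even element of $\Gamma\otimes W$, where $\Gamma$ is a
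Grassmann algebra. For points $u$ of $W$ and $\varphi$ of $W^*$ put
\[
F(u,\varphi)=\langle\varphi\otimes\varphi,\Omega(u\otimes u)\rangle .
\]
In case 1) impose the equation $\varphi(u)=0$ and put $Z=u\otimes\varphi$. In case
2) write $\varphi=(v,\cdot)$, impose the equations $(u,u)=(u,v)=(v,v)=0$, and put
$Z=u\otimes(v,\cdot)-v\otimes(u,\cdot)$. Then $Z$ is a point of $\kk$. As operators
on $W$, we have $Z^2=0$ and $ZyZ=\varphi(yu)Z$ for each point $y$ of $\kk$. So
$(\ad Z)^2y=-2\varphi(yu)Z$. As operators on $V$, therefore,
\[
0=(\ad Z)^4C=24\,F(u,\varphi)Z^2 .
\]
If the reduction of $Z$ modulo the nilpotents of $\Gamma$ is nonzero, it is
conjugate to $X$. Then $Z^2$ has an invertible matrix entry on $V$, so
$F(u,\varphi)=0$.

We claim that $F$ lies in the ideal $I$ generated by the imposed equations. Let
$x$ be the even coordinates and $\theta$ the odd ones. At $\theta=0$ the equations
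define a complete intersection $B$. By a dimension count, the subset $B^\circ$
where $Z\ne0$ is dense in it. The equations have independent differentials on
$B^\circ$, so $B$ is reduced. Suppose that $F\notin I$. Choose $F'\in F+I$ whose
lowest term in $\theta$ has the largest possible degree. This term is nonzero at
some $x_0\in B^\circ$. By the implicit function theorem, the equations have a
solution $(x,\theta)$ over $\Gamma=\Lambda(\theta)$ with $x-x_0$ nilpotent. At this
solution $F=F'\ne0$, a contradiction.

In case 1) we get $F=\varphi(u)\varphi(Gu)$ for a unique even operator $G$. It
commutes with $\h$, so it is a scalar $s$. Thus $\Omega=s$ on $S^2W$.

In case 2), $F$ is invariant under $SL(2)$ acting on the pair $(u,v)$. Project an
expression of $F$ through the three equations onto the invariants. This gives
\[
F=(u,u)G(v,v)-2(u,v)G(u,v)+(v,v)G(u,u)
\]
for an even symmetric form $G$. This form is unique. Indeed, if the right side
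vanishes, then $G=-G(v,v)(\cdot,\cdot)$ on $v^\perp$ for each unit $v\in W_\ev$.
Three orthonormal vectors then show that $G(v,v)=0$, and so $G=0$. Hence $G$ is
$\h$-invariant. On a non-degenerate irreducible submodule it is a multiple of
$(\cdot,\cdot)$. There $F=s\bigl((u,v)^2-(u,u)(v,v)\bigr)$, which is the required
property.
\end{proof}

Suppose that $V$ is a $\kk$-module, irreducible over $\h$, with central kernel.
Let $\vartheta$ be an automorphism of $\kk$ that fixes $\h$ pointwise and is
nontrivial modulo the center. Schur's lemma shows that the twisted module
satisfies
\begin{equation}\label{theta}
V^\vartheta\not\simeq V .
\end{equation}

\begin{Lemma}\label{BD}
Let $\kk=\osp(2r|2n)$ with $r\ge2$, and let $\h=\osp(2r-1|2n)$ be the stabilizer
of a unit even vector $u$. A nontrivial irreducible $\kk$-module $V$ is
irreducible over $\h$ if and only if its highest weight is
\[
(k+r-1)(\delta_1+\dots+\delta_n)+k(\eps_1+\dots+\eps_{r-1}\pm\eps_r),
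\qquad k=1,2,\dots
\]
\end{Lemma}

\begin{proof}
Let $W$ be the identity module of $\kk=\Lambda^2W$. Let $\vartheta$ be the
conjugation by the reflection in $u$. Define an equivariant map
$Q\colon S^2W\to U(\kk)$ as follows: $Q(a,b)$ is the contraction of the
symmetrized product of $a\wedge w$ and $b\wedge w'$ over $w,w'$. Write $C_U$ for
the Casimir element of $\osp(U)$. With a suitable normalization of $Q$, for every
orthogonal decomposition $W=W_1\oplus W_2$,
\begin{equation}\label{partial}
\text{the supertrace of $Q$ over $W_1$ is }C_W+C_{W_1}-C_{W_2}.
\end{equation}

Let $V$ be irreducible over $\h$. Then $Q(u,u)$ acts by a scalar $c$. Since $u^2$
generates the $\kk$-module $S^2W$,
\begin{equation}\label{Q}
Q(a,b)=c\cdot(a,b)\quad\text{on }V .
\end{equation}

For an arbitrary irreducible $V$, let us find when \eqref{Q} holds. An
$\ad\kk$-stable subspace of $U(\kk)$ kills $V$ if and only if its part of weight
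zero kills the highest vector. Let $\sum a_i\delta_i+\sum b_j\eps_j$ be the highest
weight, and put
\[
(l_i)=(-a_1,\dots,-a_n,b_1,\dots,b_r),\qquad
(\sigma_i)=(-1,\dots,-1,1,\dots,1),
\]
with $n$ entries $-1$. The eigenvalue of $C_W$ is
$\sum_i\sigma_il_i\bigl(l_i+\sigma_i-1+2\sum_{j>i}\sigma_j\bigr)$. Apply
\eqref{partial} to the planes spanned by two opposite weight vectors. We find that
\eqref{Q} holds for some $c$ if and only if the numbers
\[
F_i=l_i^2+l_i\Bigl(\sum_{j\ge i}\sigma_j-1\Bigr)+\sum_{j<i}\sigma_jl_j
\]
are all equal. We have
\[
F_i-F_{i+1}=(l_i-l_{i+1})\Bigl(l_i+l_{i+1}-1+\sum_{j>i}\sigma_j\Bigr).
\]
For $i>n$ the equations say that $b=(k,\dots,k,\pm k)$ with $k\ge0$. Condition
\eqref{theta} means that $k>0$. Given this, the equation for $i=n$ says that
$a_n=k+r-1$, so $k$ is an integer. Those for $i<n$ then say that
$a_1=\dots=a_n$. This proves necessity.

Conversely, these weights have $a_n\ge r$, so they belong to finite dimensional
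modules \cite{K1}. These modules satisfy \eqref{Q} and \eqref{theta}. Let $A$ be
the unital subalgebra of $\End(V)$ generated by $\h$, and let
$\f y=u\wedge u^\perp$. From \eqref{Q} for $a,b\in u^\perp$ and from
$[\f y,\f y]\subset\h$ we get $\f y\f y\subset A$. Hence $\End(V)=A+A\f y$, and
$A\cap A\f y$ is a two-sided ideal. If it were zero, $\vartheta$ would extend to an
automorphism of $\End(V)$, contrary to \eqref{theta}. So $A=\End(V)$.
\end{proof}

\subsection{Proof of Theorem \ref{simple}}
Let $\h\subset\tilde\kk\subset\g$. We show that either $\tilde\kk\subset\h+\C$, or
$\tilde\kk=\g$, or $V$ is one of the exceptions.

\medskip\noindent\textbf{Step 1: reduction to a simple algebra.}
Apply Main Theorem to $\tilde\kk$. In types 4) and 5) the derived algebra is even
modulo a solvable ideal, so it cannot contain $\h$.

In types 1) and 2) we have $\h\subset A+A'$ and $\End(V)=A\otimes A'$. The
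projections of $\h$ to $A/\C$ and $A'/\C$ are nonzero, hence injective. The image
of $C$ in $(A/\C)\otimes(A'/\C)$ is that of $2\Omega$. It is nonzero, although $C$
is a scalar.

In type 3), $\h$ normalizes a Grassmann algebra with maximal ideal $\f m\ne0$. Let
$\f p\subset\h$ be the stabilizer of $\f m$. By Lemmas~\ref{block} and~\ref{stable},
$\h/\f p\cong(\f m/\f m^2)^*$. The equalities $[[C,f],g]=0$ for $f,g\in\f m$ show that
$\Omega$ has zero image in $(\h/\f p)^{\otimes2}$. So $\f p\ne\h_\ev$. Then we are in
case I and $\f p=\h_0+\h_{\pm1}$. By comparison of dimensions, $V$ is coinduced
from the $\f p$-module $V/\f mV$. So it has depth $mn$, contrary to atypicality.

Thus $\tilde\kk$ is almost simple modulo scalars. Let $\bar\kk$ be the simple
ideal, and let $\kk$ be the derived algebra of its preimage. The algebra of outer
derivations of $\bar\kk$ is solvable or is $\fsl(2)$ \cite[\S5.1]{K1}. Hence
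$\h\subset\kk$. If $\kk=\h$, then $\tilde\kk\subset\h+\C$, since all derivations of
$\h$ are inner. Assume that $\kk\ne\h$. We go through Kac's list \cite{K1} of
simple algebras $\bar\kk$.

\medskip\noindent\textbf{Step 2: exceptional algebras.}
Since $\f a\ne0$, the algebra $\bar\kk$ is not $D(2,1;\alpha)$ or $\f{psl}(2|2)$.
The algebra $G(3)$ contains no proper subalgebra from our list, since the only
possible $\f a\subset G_2$ is $G_2$ itself.

Let $\bar\kk=F(4)$. Then $\f a\subset\f o(7)$ is $\f o(5)$, $\f o(6)$, $G_2$ or
$\f o(7)$. The spin module restricts to these as $4+4$, $4+4^*$, $7+1$ and $8$.
Comparison with $\h_\od$ leaves $\h=G(3)$ and $\h=\osp(m|4)$. In the first case
$\bar\kk/\h$ has a nontrivial thin composition factor, contrary to
Lemma~\ref{small}. In the second, the centralizer of $\f{sp}(4)$ in $\bar\kk_\ev$ is
$\fsl(2)\oplus\f o(2)$. It acts on the multiplicity space $\C^2\otimes\C^2$ of
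$\C^4$ in $\bar\kk_\od$. This space must contain the $\f o(m)$-module $\C^m$, so
$m=1$. But each vector of $\C^2\otimes\C^2$ has a nonzero stabilizer in
$\fsl(2)\oplus\f o(2)$. So a non-scalar operator commutes with $\h$, a
contradiction.

\medskip\noindent\textbf{Step 3: the parity automorphism.}
By Schur's lemma, $\exp(\pi iz)$ acts on $V$ as a multiple of the parity operator.
So $\exp(\pi i\ad z)$ is $1$ on $\bar\kk_\ev$ and $-1$ on $\bar\kk_\od$. This
excludes $\f{psq}(N)$, where these two $\bar\kk_\ev$-modules are isomorphic. In
case II it also excludes $\f{spe}(N)$. Indeed, $z$ then has integer eigenvalues on
$\C^N$, so $\exp(\pi iz)=\pm1\in SL(N)$, which acts trivially on $\bar\kk_\od$. In
case I, comparison of ranks shows that $\f{spe}(N)$ requires $N\ge7$.

\medskip\noindent\textbf{Step 4: vectorial and periplectic algebras.}
In Kac's notation, the vectorial algebras not isomorphic to classical ones are
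$W(N)$ for $N\ge3$, $S(N)$ and $\tilde S(N)$ for $N\ge4$, and $H(N)$ for $N\ge5$.
Take them with the standard filtration. Filter $\f{spe}(N)$, $N\ge7$, by the
grading with components $\Lambda^2(\C^N)^*$, $\fsl(N)$, $S^2\C^N$ in degrees
$-1,0,1$. Lift the filtration to $\kk+\C$: let $\kk_{(i)}$ be the full preimage for
$i\le0$, and its part with $\tr=0$ for $i>0$.

We claim that $[\kk_{(i)},\kk_{(j)}]\subset\kk_{(i+j)}$. We need $\tr[x,y]$ to
vanish when $i+j>0$. Only odd $x,y$ matter, and on $\bar\kk_\od$ this is a
$\bar\kk_\ev$-invariant form, symmetric in the ordinary sense. For $W(N)$, use the
grading element. For $\f{spe}(N)$, no two odd components are dual. The same holds
for $S(N)$ and $\tilde S(N)$, where the components of degrees $-1$ and $j>0$ have
highest weights $\varpi_1$ and $\varpi_1+\varpi_{N-1-j}$. For $H(N)$, realized on
generating functions, the odd part is generated over $\bar\kk_\ev$ by $\Lambda^1$,
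which can pair only with $\Lambda^1$ and $\Lambda^{N-1}$. So the invariant forms
are spanned by $\{f,g\}(0)$ and, for even $N$, by $\int fg$. The latter is skew on
odd functions. The claim follows.

The even part of $\kk_{(1)}$ lies in the commutator of $\kk_\ev$ with its radical,
so it acts by nilpotent operators. By Engel's theorem, the space $F_0$ of
$\kk_{(1)}$-invariants in $V$ is nonzero. Put $F_{j+1}=F_j+\kk F_j$, and $F_j=0$ for
$j<0$. By induction, $\kk_{(i)}F_j\subset F_{j-i}$. Regard
$T=\kk_{(-1)}/\kk_{(0)}$ as an ordinary vector space. Then $\gr V$ is a
$\kk_\ev$-equivariant $\Lambda(T)$-module generated by $F_0$. The $\kk_\ev$-modules
$T$ and $\Lambda^2T$ are irreducible. Also, $\h\not\subset\kk_{(0)}$, since
$\kk_{(0)}$ is even modulo a solvable ideal. There are two possibilities.

\emph{Suppose that $\h\cap\kk_{(0)}=\h_\ev$.} The image of $\Omega$ in $\Lambda^2T$
is nonzero and kills $\gr V$. Hence all of $\Lambda^2T$ kills $\gr V$, and
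$V=F_1$. In the vectorial cases $\kk_{(2)}\ne0$ then kills $V$, which is absurd.

For $\f{spe}(N)$ we get $e_1^2\cdot e_3^2=0$ on $V$, where
$e_1^2,e_3^2\in S^2\C^N$. Commuting with $e_1^*\wedge e_2^*$ and
$e_3^*\wedge e_4^*$ gives $E_{12}E_{34}=0$. Commuting with $E_{21}$ and $E_{43}$,
we see that \eqref{HH} applies to all $\fsl(N)$-constituents of $V$. If
$U\subset F_0$ is one of them, then $T\otimes U$ must contain another one. This
forces $U=\C^N$. The module induced from $U$ has a unique irreducible quotient,
the identity module. So $\kk=\f{spe}(V)=\g$.

\emph{Suppose that we are in case {\rm I} and $\h\cap\kk_{(0)}=\h_0+\h_{\pm1}$.}
After an automorphism of $\h$, the sign is $+$. Then $\h_1\subset\kk_{(1)}$, so
$F_0=V^0$. The space $F_j$ contains $V^0+\dots+V^j$ and is killed by
$\h_1^{j+1}$, so it equals this sum. Hence $z$ acts on $T$ as $-1$. Among our
algebras, only $W(N)$ has an even element with nonzero trace on $T$. For $W(N)$ we
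have $\kk_{(N-1)}\ne0$, so the depth of $V$ satisfies $d\ge N-1\ge mn-1$. As $V$ is
atypical, $N=mn$, $T=\h_{-1}$ and $d=N-1$.

The spaces $V^0$ and $V^d$ are $\fsl(T)$-modules that are irreducible over
$\f a$. Each is therefore isotypic over the diagonal of
$\fsl(m)^{\oplus n}\subset\fsl(T)$. A tensor product of two or more nontrivial
irreducible $\fsl(m)$-modules is never isotypic. So the product of two different
summands $\fsl(m)$ acts by zero, and \eqref{HH} applies. Since $V^d$ is a quotient
of $T^*\otimes V^0$, one of $V^0$, $V^d$ is one-dimensional. Passing to $V^*$, we
may assume it is $V^0$. Then $V^j\cong\Lambda^jT$ for $j<N$.

So $V$ is the quotient of the induced module $\Lambda(\h_{-1})\otimes V^0$ by its
component of top degree, which is a trivial submodule. Projection onto that
component identifies the induced module with the module coinduced from the
trivial $(\h_0+\h_1)$-module. The latter is the Grassmann algebra on generators
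$\xi_{ij}$, on which $\h_1$ acts by the fields
$D_{ij}=\sum_{k,l}\xi_{il}\xi_{kj}\,\partial/\partial\xi_{kl}$. If its quotient by
the constants is irreducible, then $\xi_{11}\xi_{12}\xi_{21}\xi_{22}$ lies in the sum
of the images of the $D_{ij}$. By weights, it could only come from a $D_{ij}$ with
$i,j\le2$, applied to the product of the other three variables. But
$D_{11}(\xi_{12}\xi_{21}\xi_{22})=0$, and likewise for the other three. This is a
contradiction.

\medskip\noindent\textbf{Step 5: the series $\fsl$ and $\osp$.}
By \cite{IK}, the universal central extension of each remaining $\bar\kk$ is
$\fsl(W)$ or $\osp(W)$, and $\h$ has no nontrivial central extensions. So we may
take $\kk=\fsl(W)$ or $\kk=\osp(W)$, acting with central kernel, and
$\h\subset\kk$. If $V\simeq W$ or $V\simeq W^*$, then $\tilde\kk=\g$. Assume that
this is not so.

The algebra $\h$ preserves no proper subspace $U\ne0$ of $W$ in the first case,
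and no isotropic one in the second. Otherwise it would normalize the subalgebra
$\operatorname{Hom}(W/U,U)$, respectively $U\wedge U^\perp$. This subalgebra acts on
$V$ by nilpotent operators, so its invariants would form a proper nonzero
$\h$-submodule.

Let $\kk=\osp(W)$. Then $W$ is an orthogonal sum of pairwise non-isomorphic
irreducible $\h$-modules. They are thin if $p\le4$. They are quadratic if $p\ge5$,
by Lemmas~\ref{square} and~\ref{key}. By Lemma~\ref{small}, $\h=\osp(m|2n)$ and
$W=E\oplus\C$. So $\kk=\osp(m+1|2n)$.

Let $\kk=\fsl(W)$. Then $W$ is irreducible over $\h$. It is thin if $p=1$ or $q=1$.
Otherwise $W$ or $\Pi W$ is quadratic, by the same two lemmas. In case II,
Lemma~\ref{small} gives $\h=\osp(m|2n)$ and $\kk=\fsl(m|2n)$.

In case I we may take $W=S^2E$ or $W=\Lambda^2E$ with its natural parity. This
module violates \eqref{q1}: compare $2\eps_1$ with $\eps_1+\eps_2$, respectively
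$2\delta_1$ with $\delta_1+\delta_2$. So $X^2V=0$ by Lemma~\ref{key}. By
Lemma~\ref{square}, applied to $\Pi W$, either $V$ or $V^*$ is $\simeq\Lambda^kW$
with $k\ge2$. This module is a sum of Schur modules of $E$, one for each strict
partition of $k$. The number of parts is the length of the diagonal of the Young
diagram \cite[I.5, Ex.~9]{M}. Schur modules with diagonal of length $\le2$ are
nonzero and irreducible \cite{BR}. So $\Lambda^kW$ is reducible for $k\ge3$. For
$k=2$ it is irreducible, with diagram $(3,1)$ or $(2,1,1)$. It is not self-dual,
because $\fsl(n)$ acts trivially on its top component and nontrivially on its
bottom one. So $\g=\fsl(V)$, and we obtain exactly the exceptions a).

It remains to consider $\h=\osp(m|2n)$ inside $\kk=\fsl(m|2n)$ or
$\kk=\osp(m+1|2n)$. Here $\h$ is the fixed subalgebra of an involution
$\vartheta$, and \eqref{theta} holds. This excludes $\osp(m+1|2n)$ with $m$ even,
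where $\vartheta$ fixes a Cartan subalgebra pointwise. For $\fsl(m|2n)$, extend $V$
to $\gl(m|2n)$. In this case, and for $\osp(2r|2n)$ with $r$ odd, $-\vartheta$ acts
on a Cartan subalgebra as an element of the Weyl group. Comparing characters, we
get $V^*\simeq V^\vartheta$. So $\h$ preserves a form on $V$ and $\kk$ does not,
contrary to $\tilde\kk\subset\g$.

Finally, let $\kk=\osp(2r|2n)$ with $r$ even. Its Weyl group contains $-1$, so all
its irreducible modules are self-dual. Hence each module from Lemma~\ref{BD} gives
$\h\subsetneq\kk\subsetneq\g$. Restricting the highest weights to $\h$, we obtain
exactly the exceptions b). \qed

\section{Proof of Main Theorem}

\begin{Lemma}\label{block}
Let $\g$ act by derivations on an associative or Lie superalgebra $A$ with nonzero
product. Suppose that $A$ has no $\g$-stable ideals other than $0$ and $A$. Then
$A\cong B\otimes\Lambda(n)$, where $B$ is simple. Moreover, there are odd
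$X_1,\dots,X_n\in\g$ acting on the supercentroid $\Lambda(n)$ so that
$X_j(\xi_i)\equiv\delta_{ij}$ modulo its maximal ideal $\f m$.
\end{Lemma}

\begin{proof}
The first claim is the super version of Block's theorem \cite{B}, see
\cite[\S5.1]{K1} and \cite{C2}. Let $\f p\supset\g_\ev$ be the stabilizer of $\f m$.
Then $\g/\f p$ embeds in $(\f m/\f m^2)^*$; let $r$ be its dimension. The ideal
$\{f\mid U(\g)f\subset\f m\}$ of $\Lambda(n)$ is stable and proper, so it is zero. By
the PBW theorem its codimension is at most $2^r$. Hence $r=n$.
\end{proof}

From now on $\g\subset\gl(V)$ is irreducible with envelope $R$. In the next three
lemmas, $A\subset R$ is an associative subalgebra with $1\in A$ and
$[\g,A]\subset A$. If $\g$ preserves $\omega$, we write $*$ for the adjoint and
assume, for the claims about $\omega$, that $A^*=A$.

\begin{Lemma}\label{stable}
The algebra $A$ has a unique maximal ideal $M$, and $M$ contains no nonzero
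$\g$-stable subspace. Consequently, $A\cong B\otimes\Lambda(n)$ with $B$ simple.
\end{Lemma}

\begin{proof}
Let $M$ be the annihilator of an irreducible $A$-submodule of $V$. It is a maximal
ideal. The common kernel of a $\g$-stable subspace of $M$ is a nonzero
$\g$-submodule, so such a subspace is zero. The powers of $M$ stabilize at an ideal
equal to its square. This ideal is preserved by all derivations, so it is zero.
Thus $M$ is nilpotent, and it is the only maximal ideal. Now apply
Lemma~\ref{block}.
\end{proof}

\begin{Lemma}\label{ind}
If $n>0$, then $\g$ lies in an algebra of type {\rm3)}. In cases $2^\circ$ and
$3^\circ$ it lies in one of type {\rm3q)} and $3\omega)$, respectively.
\end{Lemma}

\begin{proof}
The supercenter $\mathcal O=\Lambda(n)$ of $A$ is $\g$-stable. Consider the
surjection
\[
\Lambda(n)\otimes V/\f mV\longrightarrow\bigoplus_k\f m^kV/\f m^{k+1}V .
\]
It intertwines $\partial/\partial\xi_j$ with the operator of degree $-1$ induced by
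$X_j$. Its kernel is stable under all $\partial/\partial\xi_j$ and vanishes in
degree $0$, so it is zero. Thus $V=V_1\otimes\mathcal O$ for any complement $V_1$
of $\f mV$. Let $D_X$ be the derivation of $\mathcal O$ induced by $X\in\g$. Then
$X-D_X$ is $\mathcal O$-linear, which gives 3). In case $2^\circ$, the operator $J$
supercommutes with $\mathcal O$. Choosing a $J$-stable $V_1$ gives 3q).

In case $3^\circ$, the map $*$ is an automorphism of $\mathcal O$ commuting with
$\ad\g$. The elements $f-f^*$ form a $\g$-stable subspace of $\f m$, so $f^*=f$.
Therefore $\omega=\int h$ for a unique non-degenerate $\mathcal O$-bilinear form
$h$ with values in $\mathcal O$. Let $h_0$ be the form with constant coefficients
that agrees with $h$ modulo $\f m$. Then $h(u,v)=h_0(u,Pv)$, where $P$ is even,
unipotent and self-adjoint. Replacing $V_1$ by $P^{-1/2}V_1$ makes the coefficients
of $h$ constant. So $\omega=\omega_1\otimes\omega_{1/2}$. The operator
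$X-T^{1/2}(D_X)$ is $\mathcal O$-linear and preserves $\omega$, which gives
$3\omega)$.
\end{proof}

\begin{Lemma}\label{tens}
If $A$ is simple and $A\ne\C,R$, then $\g$ lies in an algebra of type {\rm1)} or
{\rm2)} in case $1^\circ$, of type {\rm1q)} in case $2^\circ$, and of type
$1\omega)$ in case $3^\circ$.
\end{Lemma}

\begin{proof}
We have $R=A\otimes A'$. The derivations of $A$ are inner, so $\g\subset A+A'$.
This settles cases $1^\circ$ and $2^\circ$.

In case $3^\circ$, both $A$ and $A'$ carry the superinvolution $*$. An algebra
$Q(U)$ has no superinvolution. Indeed, its ordinary center contains an odd $\gamma$
with $\gamma^2=1$, and $\gamma^*=c\gamma$. Then $\gamma^{**}=\gamma$ gives $c^2=1$,
whereas $(\gamma^2)^*=1$ gives $c^2=-1$. So $A=\End(V_1)$ and $A'=\End(V_2)$. Their
superinvolutions are the adjoints for some forms $\omega_1$ and $\omega_2$, and we
can scale these so that $\omega=\omega_1\otimes\omega_2$. If $X=a+a'\in\g$, then
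$X=\frac12(a-a^*)+\frac12(a'-a'^*)$. This gives $1\omega)$.
\end{proof}

\subsection{The remaining case}
Replace $\g$ by $\g+\C$. The unital algebra generated by an ideal of $\g$ satisfies
our assumptions on $A$. By Lemmas~\ref{stable}--\ref{tens}, we may assume that
\emph{every non-scalar ideal of $\g$ generates $R$}.

Let $\f i$ be the preimage in $\g$ of a minimal ideal of $\g/\C$. Then $\f i$ is
itself irreducible. Either $\f i/\C$ is commutative, or, by Lemma~\ref{block},
$\f i/\C=\s\otimes\Lambda(n)$ for a simple Lie superalgebra $\s$, possibly purely
even.

\begin{Lemma}\label{heis}
If $\f i/\C$ is commutative, then $\g$ contains $\f{hei}(0|N)$ for some $N\ge1$ and
lies in an algebra of type {\rm4)} or {\rm4q)}.
\end{Lemma}

\begin{proof}
We have $[\f i_\ev,\f i_\ev]=0$ by taking traces, and $[\f i_\ev,\f i_\od]=0$ by
parity. The supercenter of $R$ is $\C$. So $\f i_\ev=\C$, and the bracket is a
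non-degenerate form on $\f i_\od$. Thus $\f i=\f{hei}(0|N)$ and $R=\Cl(N)$. Now use
sec.~\ref{cliff}.
\end{proof}

Let $\f i/\C=\s\otimes\Lambda(n)$. The normalizer of $\f i$ in $R$, taken modulo $\C$,
acts faithfully on $\f i/\C$. Indeed, if $[X,\f i]\subset\C$, then $X$ supercommutes
with $[\f i,\f i]+\C=\f i$, so $X\in\C$. By \cite{K1,C2},
\begin{equation}\label{der}
\g/\C\subset\f{der}(\s\otimes\Lambda(n))
=(\f{der}\,\s)\otimes\Lambda(n)\rtimes\vect(0|n).
\end{equation}
For $n=0$ this is the first alternative of Main Theorem.

\begin{Lemma}\label{one}
If $n>0$, then $n=1$ and $\s$ is a Lie algebra. Moreover, the bracket is a
non-degenerate form on $\f i_\od$.
\end{Lemma}

\begin{proof}
Let $\f r$ and $\f n$ be the preimages in $\f i$ of $\s\otimes\f m$ and
$\s\otimes\xi_1\cdots\xi_n$. They are ideals of $\f i$, and $[\f r,\f n]\subset\C$.

Suppose that $\f n$ is commutative. We claim that $\tr[x,y]=0$ for $x\in\f i$ and
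$y\in\f n$. Only odd $x$ and $y$ need attention. By Lemma~\ref{block} and
\eqref{der}, $X_j$ acts on $\f i/\C$ as $\partial/\partial\xi_j$ plus terms that do
not lower the degree in $\xi$. Hence $\f i=\f n+\sum_j[X_j,\f r]$. So we may take
$x=[X_j,w]$ with $w\in\f r_\ev$. The scalar $[w,y]$ is odd, hence zero. Therefore
\[
[x,y]=-[w,[X_j,y]] .
\]
This is a commutator of two even operators, which proves the claim.

Apply Lemma~\ref{stable} to the irreducible algebra $\f i$ and the supercommutative
algebra generated by $\f n$. The latter is a Grassmann algebra, and its maximal
ideal consists of its traceless elements. This ideal contains the $\f i$-stable
subspace $[\f i,\f n]\ne0$, a contradiction. So $\f n$ is not commutative.

If $n\ge2$, then $\f n\subset[\f r,\f r]+\C$, and $\f n$ is commutative by the Jacobi
identity. Thus $n=1$. The bracket is a nonzero invariant form on the irreducible
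$\s$-module $\f n/\C=\s\otimes\xi$, so it is non-degenerate. By trace and parity,
its kernel contains the even part $\s_\od\otimes\xi$. Hence $\s_\od=0$.
\end{proof}

\begin{Lemma}\label{five}
If $n>0$, then $\g=\dd(\s,\lambda)$ for some $\lambda$.
\end{Lemma}

\begin{proof}
By Lemma~\ref{one}, we can write $\f i_\od=\gamma(\s)$ and $\f i_\ev=\C\oplus\cL(\s)$.
Here the $\gamma(x)$ satisfy the Clifford relations for an invariant form on $\s$,
the map $\cL$ is a representation, and $[\cL(x),\gamma(y)]=\gamma([x,y])$. So
$R=R'\otimes\Cl(N)$, and $\pi(x)=\cL(x)-\iota_x\phi$ defines a homomorphism
$\s\to R'$. Since $\f i$ generates $R$, the image of $\pi$ generates $R'$. Thus
$R'=\End(L)$ is purely even, and $\pi$ is irreducible.

By \eqref{der}, the derivations of $\f i/\C$ are spanned by the inner ones,
$\partial_\xi$ and $\xi\partial_\xi$. The last one rescales the form on $\f i_\od$,
so it does not occur in any element of $\g$. The derivation $\partial_\xi$ is induced
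by $D\in R$. By faithfulness, $\g\subset\f i+\C D$. Equality holds because
$X_1\notin\f i$.
\end{proof}

\subsection{Conclusion}
Lemmas~\ref{ind}, \ref{tens}, \ref{heis} and~\ref{five} prove $1^\circ$ and
$2^\circ$. In the situations of Lemmas~\ref{heis} and~\ref{five}, the identity
operator is a bracket of two odd elements. So it belonged to $\g$ before we added
the scalars, and $\g$ preserves no nonzero bilinear form. This proves $3^\circ$.
\qed

\end{document}
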